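\documentclass{amsart}
\usepackage{amssymb,enumerate}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Hyperbolic 3-manifolds with mirrors and many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sharp lower bound for the volume of a hyperbolic 3-manifold with right-angled corners, of arbitrary topology, in terms of its rectangular cusps and its vertices. We apply it to prove Agol's conjecture on the least volume per cusp for manifolds whose cusps are crossed by commuting reflections, and to bound the volume of manifolds containing orthogonal totally geodesic surfaces. Agol's conjecture in general is not settled here.
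\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic problem in hyperbolic geometry is to decide how much topology a 3-manifold of given volume can hold. The Hyperbolic Complexity Conjecture predicts that small manifolds are fillings of simple ones. Gabai, Haraway, Meyerhoff, Thurston and Yarmola \cite{GHMTY} proved a version of it for a single cusp: a manifold with a maximal cusp of volume at most $2.62$ is a filling of one of sixteen manifolds. The present paper concerns the opposite regime, in which there are many cusps. Manifolds are orientable throughout.

Let $V_n$ be the least volume of a hyperbolic 3-manifold with $n$ cusps. By the work of J\o rgensen and Thurston, it is the first $n$-fold limit point of the set of volumes. Write $v_3$ and $v_8$ for the volumes of the regular ideal tetrahedron and octahedron. Then $v_8=4G$, where $G=0.91596\ldots$ is Catalan's constant. Cao and Meyerhoff \cite{CM} showed that $V_1=2v_3$, Agol \cite{Agol} that $V_2=v_8$, and Yoshida \cite{Yos} that $V_4=2v_8$. Adams \cite{Adams} proved $V_n\ge nv_3$, and cyclic covers of the Whitehead link complement give $V_n\le (n-1)v_8$ for $n\geq 2$.

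\begin{conjecture}[Agol \cite{Agol}]\label{conj}
$V_n/n\to v_8$ as $n\to\infty$.
\end{conjecture}

The constant $v_8$ enters the known lower bounds through two results. Agol, Storm and Thurston \cite{AST} showed that cutting along an essential surface and making the boundary totally geodesic does not increase volume. Miyamoto \cite{Miy} bounded the volume of the result by the area of its boundary. If one keeps cutting, as in a Haken hierarchy, the boundary acquires right-angled corners and the cusp tori are cut into rectangles.

\begin{definition}
A \emph{right-angled manifold} is a complete, connected, finite-volume hyperbolic 3-manifold with corners, locally isometric to the region bounded by three mutually orthogonal planes, in which no face is adjacent to itself along an edge. If it is simply connected, it is a \emph{polyhedron}.
\end{definition}

A cusp of such a manifold has a torus, an annulus or a rectangle as cross-section. Our main technical result says that each rectangle costs a quarter of an octahedron.

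\begin{theorem}\label{main}
Let $N$ be a right-angled manifold with $q$ rectangular cusps and $t$ finite vertices. Then
\[
\vol(N)\ \ge\ \begin{cases}\dfrac{v_8}{16}\,(4q+t)&\text{if $N$ is not a polyhedron,}\\[2ex] \dfrac{v_8}{16}\,(4q+t-10)&\text{if $N$ is a polyhedron.}\end{cases}
\]
In each case equality holds for infinitely many $N$.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[(i)]
\item The closest earlier result is due to Atkinson \cite{Atk}. For polyhedra he proved $\vol\ge(4q+t-8)v_8/32$, and $\vol\ge(q-2)v_8/4$ when $t=0$. He colors the faces and averages Miyamoto's bound over the colors, following an idea of Lackenby \cite{Lac}. This loses a factor of two when four colors are needed.
\item The coefficient of $q$ is optimal. No such claim is made for the coefficient of $t$.
\end{enumerate}
\end{remarks}

The first application is to Conjecture \ref{conj}. By a \emph{reflection} of a hyperbolic 3-manifold $M$ we mean an isometric involution whose fixed set, its \emph{mirror}, is a surface separating $M$. A cusp is \emph{crossed} by a family of reflections if two of their mirrors meet its torus in curves of different slopes.

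\begin{theorem}\label{reflect}
If $n$ cusps of a finite-volume hyperbolic 3-manifold $M$ are crossed by a family of pairwise commuting reflections, then $\vol(M)\ge(n-8)v_8$. For every even $n\ge6$ there is such a manifold with exactly $n$ cusps and volume less than $nv_8$.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[(i)]
\item For two reflections, a bound of this form follows from the averaging argument above. In Theorem \ref{reflect} the number of reflections is arbitrary, and different cusps may be crossed by different pairs.
\item This falls short of Conjecture \ref{conj}. The reflections ensure that a crossed cusp is cut into at least four rectangles. I do not know how to arrange this for a hierarchy of an arbitrary manifold.
\end{enumerate}
\end{remarks}

The next application needs no symmetry.

\begin{theorem}\label{surfaces}
Let $\Sigma$ be a union of embedded finite-area totally geodesic surfaces in a finite-volume hyperbolic 3-manifold $M$, meeting only at right angles. Suppose that $R$ of the pieces into which $\Sigma$ cuts the cusp tori are rectangles, and that $b$ components of $M\smallsetminus\Sigma$ are simply connected. Then $\vol(M)\ge(R-2b)v_8/4$.
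\end{theorem}

Vesnin and Egorov \cite{VE} showed that the smallest right-angled polyhedron has three ideal vertices and volume $G$. We also record the following.

\begin{corollary}\label{least}
For $q\ge3$, the least volume of a right-angled polyhedron with $q$ ideal vertices is $(q-2)G$.
\end{corollary}

The proof of Theorem \ref{main} has two steps. Put $w(N)=4q+t$. Section \ref{sec:poly} treats polyhedra. There we cut along a disc that runs just inside a small cluster of faces. The collar behind the disc contains a polyhedron of definite volume, which pays for the drop in $w$ on the other side. Cutting along such circuits and merging faces were used for compact polyhedra by Inoue \cite{Ino}.

Section \ref{sec:hier} passes to arbitrary topology. The danger is that, after a cut, vertices and cusps disappear into the Seifert pieces, which have no volume. A suitably minimal surface avoids this.

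\begin{theorem}\label{step}
Let $N$ be a right-angled manifold with $w(N)>0$ that is not a polyhedron. There is a non-separating essential surface $S$ in $N$ such that the hyperbolic pieces $N_1,\dots,N_r$ of $N$ cut along $S$ satisfy
\[ \sum_i w(N_i)\ \ge\ w(N)+10b, \]
where $b$ is the number of polyhedra among them.
\end{theorem}

The applications, and the examples giving equality, are in Section \ref{sec:app}.

\section{Patterns and cutting}

\subsection{Patterns}
Truncate the cusps of a right-angled manifold $N$, and keep the name $N$. Its boundary is divided into faces by a trivalent graph, possibly with circle components, called the \emph{pattern}. The pattern has $w(N)$ vertices. The faces made by truncation are \emph{cusp faces}; they are pairwise disjoint. A \emph{quadrilateral} is a face that is a disc with four vertices.

Surfaces will be connected, orientable, properly embedded and transverse to the pattern. The points where a surface $S$ meets the pattern are its \emph{corners}. If there are $c$ of them, put
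\[ a(S)=c/4-\chi(S). \]
This is minus the Euler characteristic of $S$ in the orbifold obtained by mirroring the faces. A \emph{square} is a disc with four corners. We use the following standard consequences of hyperbolicity.

\begin{enumerate}
\item[(H1)] A disc face that is not a cusp face has at least five vertices.
\item[(H2)] A surface with $a(S)\le0$ separates.
\item[(H3)] A disc with at most four corners cuts off a ball. On this ball the pattern is empty, one or two arcs, a tripod, a letter H, or one quadrilateral cusp face with four edges leaving it.
\end{enumerate}

\subsection{Cutting}
A \emph{$j$-disc} for $S$ is an embedded disc $\Delta$ whose boundary consists of two arcs $\alpha=\Delta\cap S$ and $\beta=\Delta\cap\partial N$, where $\beta$ crosses the pattern $j$ times. It is \emph{trivial} if $\alpha$ cuts off from $S$ a disc with at most $j$ corners. We call $S$ \emph{essential} if $a(S)>0$, it is incompressible, and all its $0$-discs and $1$-discs are trivial.

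For essential $S$, let $N|S$ be $N$ cut along $S$, with the two copies of $S$ as new faces. Mirror its faces. By \cite{BS} and Thurston's hyperbolization theorem, this orbifold splits along incompressible, non-peripheral squares, annuli and tori into Seifert fibered pieces and hyperbolic pieces. The hyperbolic pieces are right-angled manifolds. They do not change if some disjoint Euclidean faces are left unmirrored, as boundary. A Seifert piece containing a vertex of the pattern is fibered by intervals. In such a piece each mirrored face is horizontal or vertical, and each splitting square or boundary square is vertical.

Let $V(N|S)$ be the total volume of the hyperbolic pieces.

\begin{theorem}[{\cite[Theorem 9.1]{AST}, \cite[Theorem 5.5]{CFW}}]\label{cut}
If $S$ is essential, then $\vol(N)\ge V(N|S)$. If equality holds and $S$ is non-separating, then $S$ is isotopic to a totally geodesic surface and $N|S$ is the only hyperbolic piece.
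\end{theorem}

The cited theorems are for manifolds. They apply in a finite regular manifold cover of the mirrored $N$, where the preimage of $S$ is essential by the equivariant loop theorem.

\section{Polyhedra}\label{sec:poly}

\subsection{Nerves}
A triangulation of $S^2$ is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. A cycle of length at least four is \emph{induced} if it has no chord. Its \emph{sides} are the sets of vertices in its two open complementary discs. Each side is nonempty and connected.

A flag triangulation $T$ is dual to a pattern on a ball. Let $V(T)$ be the volume of the hyperbolic pieces of the mirrored ball, and let $|T|$ be the number of vertices of $T$. \emph{Cutting} $T$ along an induced cycle means coning off each of the two closed complementary discs with a new vertex. This gives two flag triangulations.

The \emph{nerve} $T$ of a polyhedron $P$ is the triangulation dual to its pattern. Vertices dual to cusp faces are \emph{hubs}. By (H1) and (H3), $T$ is flag, its hubs are exactly its vertices of degree four, no two hubs are adjacent, and every induced 4-cycle is the link of a hub. An induced cycle of length at least five spans an essential disc. If cutting along it gives $T_1$ and $T_2$, then Theorem \ref{cut} says
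\begin{equation}\label{eq:cut}
\vol(P)\ge V(T_1)+V(T_2).
\end{equation}
Since $w(P)=2|T|-4$, the inequality to be proved is
\begin{equation}\label{eq:goal}
\vol(P)\ge f(|T|),\qquad f(m)=(m-7)G/2 .
\end{equation}

\begin{lemma}\label{contain}
Let $T'$ be a flag triangulation. Choose discs with disjoint interiors bounded by induced 4-cycles, and let $K$ be the graph left after deleting the vertices inside them. Let $s$ be the number of vertices of $K$ plus the number of discs. Suppose that $s\ge9$ and that every induced 4-cycle of $K$ bounds one of the discs. Then $K$ is dual to a polyhedron whose nerve has $s$ vertices and whose volume is at most $V(T')$.
\end{lemma}

We then say that $T'$ \emph{contains} this polyhedron.

\begin{proof}
By Euler's formula $K$ has at least six vertices. Every 3-cycle bounds a region. If two opposite vertices of a four-sided region had a third common neighbor, then 3-cycles and induced 4-cycles on these five vertices would bound regions covering $S^2$. So this does not happen, and the right-angled case of Andreev's theorem \cite[Theorem 2.1]{Atk} applies. The resulting polyhedron is cut out of the mirrored ball by incompressible squares, so it is one of the hyperbolic pieces.
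\end{proof}

\begin{lemma}\label{clean}
Let $D$ be a set of vertices of a flag triangulation $T'$, spanning $e$ edges. Suppose that every induced 4-cycle has a side contained in $D$, and that $|T'|-e\ge9$. Then $T'$ contains a polyhedron whose nerve has between $|T'|-e$ and $|T'|$ vertices.
\end{lemma}

\begin{proof}
As long as some induced 4-cycle does not bound a region, delete its side lying in $D$. Each four-sided region of the final graph has lost a connected subset of $D$. If that subset has $k$ vertices, it spans at least $k-1$ edges. Thus $|T'|-e\le s\le|T'|$, and Lemma \ref{contain} applies.
\end{proof}

Write $P_{q,t}$ for the small polyhedra below, with $q$ ideal and $t$ finite vertices. Vesnin and Egorov \cite{VE} (see also \cite[\S2.9]{Ego}) showed that there are exactly three polyhedra with $4q+t\le16$:
\[ \vol(P_{3,2})=G,\qquad \vol(P_{3,4})=1.505\ldots,\qquad\vol(P_{2,8})=2G. \]
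Their nerves have $9$, $10$ and $10$ vertices, so they satisfy \eqref{eq:goal}. The graph dual to $P_{3,2}$ is the triangular prism. Let $P_{4,2}$ be the double of $P_{3,2}$ along a face. It has volume $2G$, and its dual graph has the regions
\begin{equation}\label{eq:double}
oab,\quad oa'b',\quad xyba,\quad xyb'a',\quad xaoa',\quad ybob'.
\end{equation}

\emph{For the rest of this section, $P$ is a counterexample to \eqref{eq:goal} whose nerve $T$ has the fewest vertices, and $m=|T|$.} Thus $m\ge11$.

\subsection{Five-cycles}

\begin{lemma}\label{five}
Every induced 5-cycle of $T$ has a side consisting of one vertex of degree five and at most two hubs adjacent to it.
\end{lemma}

\begin{proof}
Suppose a hub $h$ off the cycle is adjacent to three consecutive vertices $a,b,c$ of it. We can \emph{slide} the cycle, replacing $b$ by $h$. The new cycle is induced, since the link of $h$ cannot lie in the old one. As $b$ is not a hub, after at most two slides we reach a cycle $Z$ admitting no slide.

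Suppose both sides of $Z$ have at least two vertices. Cut along $Z$ to get $T_1,T_2$, with $8\le|T_i|<m$. We claim that every induced 4-cycle of $T_i$ is a vertex link. If it avoids the cone vertex $o$, it is the link of a hub of $T$. That hub is on the side belonging to $T_i$, since each vertex of $Z$ has neighbors on both sides and $Z$ contains no 4-cycle. Otherwise the cycle is $oaxc$, where $a,b,c$ are consecutive on $Z$ and $x\notin Z$. If $x$ is adjacent to $b$, the cycle is the link of $b$ in $T_i$. If not, $abcx$ is the link of a hub of $T$, which gives a slide. The claim follows.

No two vertices of degree four in $T_i$ are adjacent, for the 4-cycle around them would force $|T_i|\le7$. Also $|T_i|\neq8$: there would be at least four vertices of degree four, lying in sixteen distinct triangles out of twelve. Apply Lemma \ref{clean}, with $D$ the set of vertices of degree four. By minimality and \eqref{eq:cut},
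\[ \vol(P)\ge f(|T_1|)+f(|T_2|)=f(m), \]
because $|T_1|+|T_2|=m+7$. This is a contradiction.

So $Z$ is the link of a vertex $u$ of degree five. Undoing a slide replaces a hub on the cycle either by $u$, which would create a chord, or by the vertex opposite $u$ in the link of that hub. The latter adds the hub to the side containing $u$.
\end{proof}

\subsection{Contractions}
The \emph{apexes} of a triangle of $T$ are the third vertices of the three adjacent triangles. A \emph{cluster} is a set $B$ of one of two kinds:
\begin{enumerate}[(a)]
\item the vertices of a triangle none of whose apexes is a hub;
\item $\{x,y,h,h'\}$, where $xyh$ and $xyh'$ are triangles and $h,h'$ are hubs.
\end{enumerate}
A vertex outside $B$ is \emph{pinched} if it has degree five and has two neighbors in $B$. Let $D(B)$ consist of the pinched vertices and the hubs outside $B$. Let $e(B)$ be the number of edges it spans.

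\begin{lemma}\label{contract}
The neighbors of a cluster $B$ form an induced cycle $Z$. Cutting along $Z$ gives a triangulation $T_B$ containing $B$ and a triangulation $T/B$. Every induced 4-cycle of $T/B$ has a side contained in $D(B)$.
\end{lemma}

\begin{proof}
The vertices of $B$ that are not hubs are pairwise adjacent, and every neighbor of $B$ is adjacent to one of them. A hub adjacent to two of them belongs to $B$.

By flagness, the closed walk around $B$ repeats no vertex. Let $a,c$ be adjacent vertices on it. If they have a common neighbor in $B$, they are consecutive, again by flagness. Otherwise there is an induced cycle $xacy$ with $x,y\in B$ not hubs. It is the link of a hub, which belongs to $B$ and is a common neighbor after all. So $Z$ is induced.

Let $\delta$ be the cone vertex of $T/B$. An induced 4-cycle avoiding $\delta$ is the link of a hub outside $B$. Consider one of the form $\delta azc$, so that $z$ has no neighbor in $B$. If $a,c$ have a common neighbor $x\in B$, then $xazc$ is the link of a hub outside $B$, and this hub is a side.

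Otherwise there is an induced 5-cycle $xazcy$ with $x,y\in B$ not hubs. Let $X$ be its side given by Lemma \ref{five}, and $u\in X$ the vertex of degree five. Then $X\smallsetminus B$ is a side of $\delta azc$. The set $X$ contains a common neighbor of $x$ and $y$. If this is $u$, then $u$ is pinched or lies in $B$. If it is a hub $h$, then $h\in B$. In that case $u$ lies in the link of $h$, so it is adjacent to $x$ or $y$ as well as to $h$. Again $u$ is pinched or lies in $B$.
\end{proof}

By Lemma \ref{clean} and minimality,
\begin{equation}\label{eq:far}
V(T/B)\ge f\bigl(m-|B|+1-e(B)\bigr)\quad\text{if }m-|B|+1-e(B)\ge9 .
\end{equation}
Sometimes the collar can be enlarged at no cost.

\begin{lemma}\label{absorb}
Suppose $Z$ has length at least five, and a pinched vertex $p$ is adjacent to a hub $g\notin B\cup Z$. Put $B'=B\cup\{p\}$. Then the neighbors of $B'$ form an induced cycle, and \eqref{eq:far} holds with $V(T/B')$ on the left and the same right side.
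\end{lemma}

\begin{proof}
The new cycle is $Z$ with $p$ replaced by $g$. A chord would put the whole link of $g$ in $Z$, so there is none. Both $p$ and $g$ have degree four in $T/B$. By (H1) they are not faces of the polyhedron that gives \eqref{eq:far}, so they lie inside one of its deleted discs. Passing to $T/B'$ changes only the inside of this disc. Hence $T/B'$ contains the same polyhedron.
\end{proof}

From now on $o$ denotes the cone vertex of the collar $T_B$ or $T_{B'}$.

\begin{lemma}\label{star}
Every triangle of $T$ has an apex which is a hub, or an apex of degree five which is adjacent to a hub outside the triangle or to another apex of degree five.
\end{lemma}

\begin{proof}
Otherwise the triangle is a cluster $B$ with $e(B)=0$, and $V(T/B)\ge f(m-2)=f(m)-G$. Delete from $T_B$ the vertices of $Z$ that are not apexes, and the hub of $B$ if there is one. What remains is dual to $P_{3,2}$ if $B$ has a hub, and to $P_{3,4}$ if not. So $V(T_B)\ge G$, and \eqref{eq:cut} gives $\vol(P)\ge f(m)$.
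\end{proof}

\subsection{Finding a good cluster}

\begin{lemma}\label{455}
No triangle of $T$ has degrees $4,5,5$.
\end{lemma}

\begin{proof}
Let $hpp'$ be one, with $h$ the hub, and let $r$ be the apex across $pp'$. If $r$ is a hub, the cycle around the cluster $\{p,p',h,r\}$ has length four, which forces $m=9$. So $\{h,p,p'\}$ is a cluster. Its cycle is $xsrs'y$, where $x,y$ are adjacent to $h$ and $x,s,r$ are adjacent to $p$. These five vertices have $2,1,2,1,2$ neighbors in the cluster.

By Lemma \ref{five} and $m\ge11$, the other side consists of a vertex of degree five and two hubs. The numbers of neighbors on that side are, in cyclic order, $1,3,1,2,2$. Each vertex of the cycle is adjacent to a hub, so has degree at least five. The two entries $1$ therefore avoid $s$ and $s'$, and by symmetry they are at $x$ and $r$. Then $s$ and $y$ have degree six. The triangle $xhp$ has apexes $s,y,p'$, and $h$ is the only hub adjacent to $p'$. This contradicts Lemma \ref{star}.
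\end{proof}

Call a vertex \emph{thin} if it has degree five and is adjacent to two hubs. Its \emph{middle} is the vertex between the two hubs in its link.

\begin{lemma}\label{thin}
$T$ has no thin vertex.
\end{lemma}

\begin{proof}
Let $x$ be thin, with link $yhaa'h'$, where $h,h'$ are hubs. By Lemma \ref{455}, the vertices $y,a,a'$ have degree at least six. Let $p,p'$ be opposite $x$ in the links of $h,h'$. The triangle $xha$ has apexes $y,a',p$. By Lemma \ref{star}, $p$ is thin. Its middle is $y$ or $a$. Likewise $p'$ is thin, with middle $y$ or $a'$.

\emph{Case 1: for some choice of $x$ and $h$, the middle of $p$ is $y$.}
The link of $p$ is $hyga''a$, with $g$ a hub. The cluster $B=\{x,h,a\}$ has $e(B)=1$, and Lemma \ref{absorb} applies to $B'=B\cup\{p\}$. In $T_{B'}$ keep only $x,p,a,y,a',a'',o$. The regions are
\[ axa',\quad apa'',\quad yoa'x,\quad yoa''p,\quad yxap,\quad oa'aa''. \]
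This is \eqref{eq:double} relabelled, so $V(T_{B'})\ge2G=f(11)$. If $m\ge12$, we also have $V(T/B')\ge f(m-3)$. Either way $\vol(P)\ge f(m)$.

We may now assume that Case 1 never occurs. The links of $p$ and $p'$ are then $hagy'y$ and $h'a'g'y''y$, with $g,g'$ hubs.

\emph{Case 2: $y$ has degree at least seven, so $y'\ne y''$.}
The vertices opposite $p,p'$ in the links of $g,g'$ are thin, with middles $y',y''$. So there are five thin vertices with the distinct middles $y,a,a',y',y''$. A hub has at most two thin neighbors by Lemma \ref{455}, so there are at least five hubs. Hence $m\ge15$.

The cluster $B=\{x,y,h,h'\}$ has pinched vertices $p,p'$ and $e(B)=2$. With $B'=B\cup\{p\}$, Lemma \ref{absorb} gives $V(T/B')\ge f(m-5)$. In $T_{B'}$ keep only $x,y,p,a,a',p',y',o$. The regions are
\[ xaa',\quad oaa',\quad oa'p',\quad pyy',\quad xypa,\quad xyp'a',\quad paoy',\quad yy'op', \]
and there is no other induced 4-cycle. So $T_{B'}$ contains a polyhedron whose nerve has twelve vertices. By minimality, $\vol(P)\ge f(12)+f(m-5)=f(m)$.

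\emph{Case 3: $y$ has degree six, so $y'=y''$.}
The cycle $agy'g'a'$ is induced and has six vertices on one side. Any three consecutive vertices of it include a hub, so by Lemma \ref{five} its other side is a single vertex. Thus $m=12$. The polyhedron $P$ is a truncated tetrahedron with faces $a,a',y,y'$, in which the edges $aa'$ and $yy'$ have angle $\pi/2$ and the other four are collapsed to ideal points.

Replace these two right angles by $\theta\in[0,\pi/2]$. The Gram matrix of the four faces has entries $-\cos\theta$ for $aa'$ and $yy'$, and $-1$ for the other pairs. Inverting it shows that the two edges have length $\ell$ with $\cosh\ell=2-\cos\theta$. So $\sinh(\ell/2)=\sin(\theta/2)$ and $\ell\le\theta$. At $\theta=0$ we have the regular ideal octahedron. Schl\"afli's formula gives
\[ \vol(P)=v_8-\int_0^{\pi/2}\ell\,d\theta\ \ge\ v_8-\frac{\pi^2}{8}>2.43>f(12).\qedhere \]
\end{proof}

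\begin{proof}[Proof of Theorem \ref{main} for polyhedra]
Suppose first that there is a cluster $B=\{x,y,h,h'\}$ of kind (b). Since nothing is thin, $x$ and $y$ have degree at least six. Lemmas \ref{455} and \ref{thin} give $e(B)=0$. Keeping in $T_B$ only $o$ and the links of $h,h'$ leaves the graph \eqref{eq:double}. As in Case 1, $\vol(P)\ge f(m)$.

So there is no such cluster. By Lemmas \ref{star}, \ref{455} and \ref{thin}, whenever $hxy$ is a triangle with $h$ a hub, the apex across $xy$ has degree five and is adjacent to a hub.

There is a hub: otherwise no two apexes of a triangle are adjacent, contrary to Lemma \ref{star}. Hence some vertex $r$ of degree five is adjacent to a hub $g$. Let its link be $gc_1c_2c_3c_4$. By Lemma \ref{455}, $c_1$ and $c_4$ have degree at least six. By the previous paragraph, $c_2$ and $c_3$ have degree five and are adjacent to hubs.

The same description now applies to the link of $c_2$, whose two vertices of degree five are $r$ and $c_3$. So all three apexes of $rc_2c_3$ have degree at least six. This contradicts Lemma \ref{star}, and \eqref{eq:goal} is proved.
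\end{proof}

\section{Hierarchies}\label{sec:hier}

In this section $N$ is a right-angled manifold with $w(N)>0$ that is not a polyhedron.

\subsection{A minimal surface}
The manifold $N$ is irreducible and is not a ball. So its boundary has positive genus, and it contains a non-separating surface.

Give the edges of the pattern positive, rationally independent weights, with the edges of cusp faces lighter than all others. Let $L(S)$ be the sum of the weights at the corners of $S$. Choose a non-separating surface $S$ minimizing
\[ \bigl(a(S),\ -\chi(S),\ L(S)\bigr) \]
lexicographically. The minimum exists, because the first two entries are discrete and bounded below, and together they fix the number of corners.

\begin{lemma}\label{discs}
$S$ is essential, and every $2$-disc for $S$ is trivial.
\end{lemma}

\begin{proof}
By (H2), $a(S)>0$. Surgery on a disc preserves the homology class, so it leaves a non-separating component $S'$, and $a(S')\ge a(S)$. A compression lowers $a$ by $2$. It must therefore split off a sphere, so $S$ is incompressible.

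Surgery on a $j$-disc with $j\le2$ changes $a$ by $j/2-1\le0$ and raises $\chi$ by one. By minimality there is a second component $S''$, and $a(S'')\le j/2-1$. This component has nonempty boundary and at least $j$ corners. So it is a disc with at most $2j$ corners. Of these, $j$ come from the $j$-disc, which is therefore trivial.
\end{proof}

Put $N'=N|S$; it is connected. The two copies of $S$ are \emph{new} faces, and the vertices on them are \emph{new} vertices. All other faces and vertices are \emph{old}. The old vertices are the $w(N)$ vertices of $N$. Two new faces are never adjacent.

\begin{lemma}\label{quads}
An old vertex lies on at most one quadrilateral of $N'$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be the faces at an old vertex, with $y,z$ quadrilaterals. Let $e$ be the edge between $y$ and $z$ at this vertex, and let $x'$ be the third face at its other end.

Suppose $x'$ is new. Then $\partial S$ runs along $y$ and $z$, crossing three edges. Pushing it over $y\cup z$ into $x$ leaves two crossings, which lowers $a(S)$.

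Suppose $x'$ is old. In each of $y,z$, consider the side opposite $e$. Either it lies on $\partial S$, or the quadrilateral is a whole face of $N$, and then a cusp face by (H1). Cusp faces are disjoint, so we may assume that the side of $y$ opposite $e$ lies on $\partial S$. Pushing this arc over $e$ into $z$ preserves $a$ and $\chi$. It replaces crossings of the edges $xy,yx'$ by crossings of $xz,zx'$. If $z$ is a cusp face, this lowers $L$.

Otherwise $z$ also has such an arc, which can be pushed the other way. No face of $N$ is adjacent to itself, so the edge $xy$ differs from both $xz$ and $zx'$. The two routes thus have different weights, and one of the pushes lowers $L$.
\end{proof}

Call a quadrilateral of $N'$ \emph{special} if it has an old vertex. Special quadrilaterals are pairwise disjoint. Indeed, by Lemma \ref{quads} a common edge would have two new endpoints, and then all four vertices of each would be new. Leave the special quadrilaterals unmirrored, mirror all other faces, and take the splitting of this orbifold into Seifert and hyperbolic pieces.

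\subsection{Old vertices survive}

\begin{lemma}\label{squares}
Every splitting square has two opposite sides on new faces.
\end{lemma}

\begin{proof}
Let $Q$ be a splitting square with at most one new side. We show that it is compressible or parallel to a special quadrilateral; both are excluded.

If $Q$ has no new side, it cuts off a ball from $N$ as in (H3). The ball misses $S$, since $S$ is non-separating. So $Q$ is compressible or parallel to a cusp face, which is special.

Suppose $Q$ has one new side. Then it is a $2$-disc for $S$. By Lemma \ref{discs}, its new side cuts off a disc $E\subset S$ with at most two corners. Push $Q\cup E$ off $S$. This gives a disc in $N$ with at most four corners, which cuts off a ball missing $S$. So $Q$ cuts off a ball from $N'$, whose pattern is one of those in (H3) together with the arc $E\cap\partial N$.

If this pattern encloses no face, $Q$ is compressible. Since $S$ is essential, no disc face of $N'$ has fewer than four vertices. This leaves two possibilities, both with two corners on $E$. In the first, the old pattern is a letter H, and together with the arc it encloses one quadrilateral. That quadrilateral is special and $Q$ is parallel to it. In the second, the old pattern contains a cusp face, and a further quadrilateral lies between this face and $E$. That contradicts Lemma \ref{quads}.
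\end{proof}

\begin{lemma}\label{survive}
Every old vertex lies in a hyperbolic piece.
\end{lemma}

\begin{proof}
Suppose an old vertex $p$ lies in a Seifert piece $J$. Then $J$ is fibered by intervals. Whether or not $p$ is on a special quadrilateral, it lies on a horizontal mirrored face $x$ and a vertical mirrored face $y$. Both are old.

The component of $y\cap J$ at $p$ is a product of two intervals. One of its vertical sides is an edge of the pattern through $p$. If the other lay on a splitting square, that square would have consecutive sides on $x$ and $y$, contrary to Lemma \ref{squares}. So this component is all of $y$. Then $y$ is a special quadrilateral, although it is mirrored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{survive}, the $w(N)$ old vertices are distinct vertices of the patterns of the pieces $N_i$. It remains to find ten more in each piece that is a polyhedron.

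Such a piece has only rectangular cusps. If it borders a splitting square, then by Lemma \ref{squares} two opposite faces at one of its ideal vertices are new. These are distinct, as the piece is a convex polyhedron. If it borders none, it is all of $N'$ and again has two new faces. The two faces are disjoint. By (H1) each has at least five vertices, none of which is old.
\end{proof}

\begin{proof}[Proof of the remaining inequality in Theorem \ref{main}]
The volumes of hyperbolic 3-orbifolds are well ordered, and each is attained only finitely often \cite{DM}. If there is a non-polyhedral counterexample, choose one, $N$, of least volume, and among these one of largest boundary area. Then $w(N)>0$. Apply Theorem \ref{step}.

By Theorem \ref{cut}, each $N_i$ has smaller volume than $N$, or the same volume and larger boundary area. So no $N_i$ is a counterexample; for polyhedra this is Section \ref{sec:poly}. Hence
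\[ \vol(N)\ge\sum_i\vol(N_i)\ge\frac{v_8}{16}\Bigl(\sum_i w(N_i)-10b\Bigr)\ge\frac{v_8}{16}\,w(N), \]
a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Equality}
In the upper half-space model, let $A$ be the region lying over the strip $\mathbb R\times[0,1]$ and outside the unit hemispheres centered at the points $(2j,0)$ and $(2j+1,1)$, $j\in\mathbb Z$. All its dihedral angles are right. The part of $A$ over each square $[j,j+1]\times[0,1]$ is a copy of $P_{3,2}$.

The part over $[0,k]\times[0,1]$ is a polyhedron with $q=k+2$, $t=2$ and volume $kG$. The quotient $A_k$ of $A$ by the translation of length $2k$ is a right-angled manifold with $q=2k$, $t=0$, one annular cusp, and volume $2kG$. These give equality in the two cases of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{least}]
The number $t$ is even. If $t\ge2$, Theorem \ref{main} gives $\vol\ge(q-2)G$. If $t=0$, this is Atkinson's bound \cite[Theorem 2.2]{Atk}. The polyhedra above attain it.
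\end{proof}

\subsection{Totally geodesic surfaces}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The completed components of $M\smallsetminus\Sigma$ are right-angled manifolds, since adjacent faces lie in different surfaces. One with $q$ rectangular cusps has volume at least $(q-2)G$ if it is simply connected, and at least $qG$ otherwise. Now sum over the components.
\end{proof}

\subsection{Agol's conjecture for manifolds with mirrors}

\begin{proof}[Proof of Theorem \ref{reflect}]
Let $r_1,\dots,r_k$ be the distinct reflections. Their mirrors meet orthogonally. For $j\ne i$, the reflection $r_j$ preserves the mirror of $r_i$ and fixes a point off it, so it preserves both of its sides. Choose one closed side of each mirror. Their intersection $N$ is a strict fundamental domain for the group $(\mathbb Z/2)^k$ that they generate. It is a right-angled manifold whose faces are colored by $1,\dots,k$, and every color occurs.

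A crossed cusp of $M$ lies over a rectangular cusp of $N$. Over a rectangle whose sides use $j$ colors there are $2^{k-j}$ cusps. So if $s$ of the $q$ rectangles use more than two colors, then
\[ n\le2^k\Bigl(\frac q4-\frac s8\Bigr). \]
If $N$ is not a polyhedron, Theorem \ref{main} gives $\vol(M)=2^k\vol(N)\ge nv_8$. If it is, put $u=s+t/2$. Theorem \ref{main} gives
\[ \frac{\vol(M)}{v_8}\ \ge\ n-\frac{2^k(5-u)}{8}. \]

We claim $k\le u+2$. The polyhedron has $q+t/2+2$ faces. Go through the $q-s$ two-colored ideal vertices in turn, and at each join one pair of opposite faces through the vertex. The pair can be chosen so that the join merges two different regions. Otherwise there would be two closed curves on the sphere, in regions of different colors, crossing exactly once. We end with $u+2$ regions, each of a single color, which proves the claim. Since $2^{u+2}(5-u)/8\le8$ for $u=0,\dots,4$, we get $\vol(M)\ge(n-8)v_8$.

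Finally let $n=2l\ge6$. The faces of $A_l$ can be colored with two colors. Reflecting in both gives a manifold of volume $nv_8$ with $n$ crossed cusps and one further cusp. Attaching a 2-handle along the annular cusp of $A_l$ turns its pattern into that of the ideal right-angled antiprism with $n$ vertices. Upstairs this is a Dehn filling of the further cusp. The result is a hyperbolic manifold with exactly $n$ cusps, all crossed. Its volume is less than $nv_8$, since hyperbolic Dehn filling decreases volume.
\end{proof}

\end{document}
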